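\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharply $3$-transitive groups without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tent's theorem on sharply $3$-transitive groups
that do not come from near-fields. Labelling triples by group elements
replaces all arguments about reduced words.
\end{abstract}

\section{Introduction}

Zassenhaus \cite{Z1,Z2} showed that every finite sharply $2$- or
$3$-transitive group comes from a near-field. For infinite groups, where
sharp $k$-transitivity forces $k\leq 3$ \cite{Tits,Hall}, this is false.
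Counterexamples were found by Rips, Segev and Tent \cite{RST} for $k=2$
and by Tent \cite{Tent} for $k=3$; see \cite{Survey} for a survey. Amelio
and Andr\'e \cite{AA} have since used Tent's theorem to find an example
inside $SL_4(\mathbb Z)$. De la Nuez Gonz\'alez and Sullivan \cite{NS}
obtained finitely presented examples by a more elaborate construction
involving Bass--Serre theory.

Following Tent and Ziegler \cite{TZ}, the proof in \cite{Tent} enlarges a
partial action by two moves: sending points into a new regular orbit, and
sending a base triple to another triple by an unused generator. The work
lies in showing that no triple acquires a nontrivial stabilizer. For this
one introduces normal forms, keeps track of all group elements that permute
the entries of a triple, and analyses, for each move, the cycles traced out
by cyclically reduced words.

We keep the partial actions and the two moves of \cite{TZ,Tent}, and
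replace this verification. We use the standard fact that $G$ acts freely on
any $G$-set admitting an equivariant map $\lambda$ to $G$: if $Cg=C$, then
$\lambda(C)g=\lambda(C)$, so $g=1$. Such a map on triples can be built along
with the action, and one formula extends it across both moves
(Lemma~\ref{l:labels}). Of the group $G$ we use only its presentation.
Neither a normal form theorem nor an action on a tree is needed, and setwise
stabilizers are examined only in the group we start from.

\section{The main theorem}

Groups act on the right. A \emph{triple} is an ordered triple of distinct
points, and an action is \emph{$3$-sharp} if only the identity fixes three
distinct points. We write $F(R)$ for the free group on a set $R$.

\begin{theorem}[Tent \cite{Tent}]\label{t:main}
Let $G_0$ be a group containing elements $a$ of order $3$ and $t$ of order
$2$ with $\langle a,t\rangle\cong S_3$, such that every element of order $3$
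is conjugate to $a$ and every involution is conjugate to $t$. Let $X_0$ be
a $G_0$-set with the following properties:
\begin{enumerate}
\item $G_0$ acts $3$-sharply;
\item $t$ has exactly one fixed point $x_0$;
\item $a$ has no fixed point;
\item every triple whose setwise stabilizer in $G_0$ is isomorphic to $S_3$
lies in the $G_0$-orbit of $A=(x_0,x_0a,x_0a^2)$.
\end{enumerate}
Let $R,S,U$ be disjoint sets, each of cardinality
$\kappa\geq\max\{|G_0|,|X_0|,\aleph_0\}$. Then the action of $G_0$ on $X_0$
extends to a sharply $3$-transitive action of
\[G=\bigl((\langle a\rangle\times F(U))\ast_{\langle a\rangle}G_0
\ast_{\langle t\rangle}(\langle t\rangle\times F(S))\bigr)\ast F(R)\]
on a set $Y\supset X_0$, with $G_0$ acting freely on $Y\setminus X_0$.
\end{theorem}

\begin{remark}\label{r:statement}{\rm
The statement in \cite{Tent} also assumes $x_0at=x_0a^2$, which is automatic
since $at=ta^2$. It takes $\kappa=\max\{|G_0|,\aleph_0\}$ and leaves the
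bound $|X_0|\leq\kappa$ implicit; the bound appears there in the last step
of the proof. It is necessary, since a group of cardinality $\kappa$ cannot
be transitive on a larger set.}
\end{remark}

The hypotheses hold for $G_0=S_3$ acting on three points, so the next
statement yields sharply $3$-transitive groups that do not come from
near-fields. It is deduced in \cite{Tent} for this $G_0$ from a theorem of
Neumann \cite{Neumann}. We include a direct argument, valid for every $G_0$.

\begin{corollary}\label{c:nonsplit}
In the action given by Theorem~\ref{t:main}, every abelian normal subgroup
of a point stabilizer is trivial.
\end{corollary}

\begin{proof}
Suppose that $N\neq 1$ is abelian and normal in $G_{x_0}$. As $G_{x_0}$ is
faithful and $2$-transitive on $Y\setminus\{x_0\}$, the subgroup $N$ is
transitive on this set, and hence regular. Fix a point $y\neq x_0$, and note
that $x_0$ is the only fixed point of $t$ in $Y$.

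Choose $n\in N$ with $yn=yt$. Then $h=tn\inv$ fixes $x_0$ and $y$, and
$h^2\in N$, so $h^2=1$. If $h$ moved a point $z$, we could choose $g\in G$
with $Ag=(x_0,z,zh)$. Then $h$ and $g\inv tg$ would agree on this triple and
hence be equal, although $g\inv tg$ has only one fixed point. So $h=1$ and
$t\in N$.

Now let $s\in S$. Since $s$ commutes with $t$, it fixes $x_0$, and there is
$m\in N$ with $ym=ys$. The element $sm\inv$ commutes with $t$ and fixes
$x_0$ and $y$, hence also $yt$. Thus $s=m$. So $S\subseteq N$, which is
absurd because $G$ retracts onto the nonabelian group $F(S)$.
\end{proof}

\section{The construction}

We turn to the proof of Theorem~\ref{t:main}. Put $E=R\cup S\cup U$. For
$f\in E$ let $K_f=K_{f\inv}$ be $1$, $\langle t\rangle$ or
$\langle a\rangle$ according as $f$ lies in $R$, $S$ or $U$. Then
\begin{equation}\label{e:pres}
G=\langle\, G_0,E\mid kf=fk\ \text{ for } f\in E,\ k\in K_f\,\rangle .
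\end{equation}
So an action of $G$ amounts to an action of $G_0$ together with, for each
$f\in E$, a permutation commuting with $K_f$. We build these permutations
piece by piece.

\begin{definition}\label{d:partial}
Let $X\supseteq X_0$ be a $G_0$-set extending the given one, such that
$|X|\leq\kappa$ and $G_0$ acts freely on $X\setminus X_0$. A \emph{partial
action} on $X$ assigns to each $f\in E$ a $K_f$-equivariant bijection
$x\mapsto xf$ between two $K_f$-invariant subsets of $X$, with $x_0f=x_0$
for $f\in S$. We let $f\inv$ act by the inverse bijection.
\end{definition}

By hypotheses 1--3, $G_0$ is $3$-sharp on $X$, the only fixed point of $t$
in $X$ is $x_0$, and $a$ has none. In particular, $K_f$ acts freely on
$X\setminus\dom(f)$.

\medskip\noindent
{\bf Terminology.}
A generator $f\in E$ is \emph{unused} if its domain is as small as the
definition allows, that is, $\{x_0\}$ for $f\in S$ and empty otherwise. An
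\emph{arrow} is a pair $(C,f)$, where $f\in E$ and $C$ is a triple with all
entries in $\dom(f)$. Its \emph{ends} are $C$ and $Cf$. A triple is
\emph{reachable} if it is obtained from $A$ by successively applying finitely
many elements of $G_0\cup E\cup E\inv$, each defined where it is applied. We
write $T$ for the set of reachable triples. It is $G_0$-invariant. It is also
closed under reordering entries, because $\langle a,t\rangle$ permutes the
entries of $A$ in all six ways.

\begin{definition}\label{d:labelled}
A partial action is \emph{labelled} if the ends of all arrows lie in $T$ and
there is a map $\lambda\colon T\to G$ such that
\begin{equation}\label{e:label}
\lambda(Cg)=\lambda(C)g
\end{equation}
whenever $C\in T$, $g\in G_0\cup E$ and $Cg$ is defined.
\end{definition}

Equation \eqref{e:label} then holds for $g\in E\inv$ as well. Thus the
presentation and both definitions are symmetric in $E$ and $E\inv$.

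An \emph{extension} of a partial action is a partial action on a possibly
larger set which extends the action of $G_0$ and all the partial bijections.
Its \emph{new} arrows are those that were not arrows before.

\begin{lemma}[Transporting labels]\label{l:labels}
Consider a labelled partial action with set of reachable triples $T$, and an
extension of it in which all new arrows $(C,f)$, $(C',f')$ satisfy:
\begin{enumerate}
\item[(i)] $C\in T$ and $Cf\notin T$;
\item[(ii)] if $Cfh=C'f'$ with $h\in G_0$, then $f=f'$ and $h\in K_f$.
\end{enumerate}
Then the extension is labelled.
\end{lemma}

\begin{proof}
For each new arrow $(C,f)$ and each $h\in G_0$ put
\[\lambda(Cfh)=\lambda(C)fh .\]
By (i), $\lambda(C)$ is already defined and $Cfh\notin T$. To see that the
formula is consistent, suppose $Cfh=C'f'h'$. By (ii), $f=f'$ and $h=kh'$ with
$k\in K_f$. Hence $C'f=Cfk=Ckf$, so $C'=Ck$, and
\[\lambda(C')f'h'=\lambda(C)kfh'=\lambda(C)fkh'=\lambda(C)fh .\]
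The enlarged domain of $\lambda$ consists of triples reachable in the
extension. It contains $A$ and the ends of all arrows and is $G_0$-invariant,
so it contains all reachable triples. Equation \eqref{e:label} still holds
along the old arrows, and it holds for $g\in G_0$ and along the new arrows by
construction.
\end{proof}

Both moves satisfy (i) and (ii), even when many of them are made at once.

\begin{lemma}[Enlarging domains]\label{l:extend}
Consider a labelled partial action on $X$ in which every triple is reachable,
and let $D\subseteq E$ or $D\subseteq E\inv$. There is a labelled extension
in which every $f\in D$ is defined on all of $X$ and the generators outside
$D\cup D\inv$ act as before.
\end{lemma}

\begin{proof}
By symmetry assume $D\subseteq E$. For each $f\in D$ and each orbit $xK_f$ in
$X\setminus\dom(f)$, adjoin a separate regular $G_0$-orbit $x'G_0$ and put
\[(xk)f=x'k\qquad(k\in K_f).\]
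Since $K_f$ acts freely on $xK_f$ and at most $\kappa$ points are added, this
defines a partial action. Each $f\in D$ now has domain $X$.

Let $(C,f)$ be a new arrow. The entries of $C$ lie in $X$, while $Cf$ has an
entry $x'k$, with $k\in K_f$, in one of the orbits adjoined for $f$. This
gives (i). If $Cfh=C'f'$, then $x'kh$ lies in the image of $f'$. But $x'G_0$
meets the image of $f$ exactly in $x'K_f$ and misses the image of every other
element of $E$. So $f'=f$ and $kh\in K_f$, which gives (ii).
\end{proof}

\begin{lemma}[Reaching all triples]\label{l:reach}
Consider a labelled partial action on $X$, and let $D\subseteq E$ consist of
unused generators, $\kappa$ from each of $R$, $S$ and $U$. There is a
labelled extension on the same set $X$ in which every triple is reachable and
the generators in $E\setminus D$ act as before.
\end{lemma}

\begin{proof}
The group $G_0$ permutes the $3$-element subsets $B\subseteq X$ whose
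orderings are not reachable. By $3$-sharpness, the stabilizer of such a set
$B$ in $G_0$ embeds in $\mathrm{Sym}(B)$. It is a proper subgroup: otherwise
each point of $B$ is fixed by an involution, so $B\subseteq X_0$, and the
orderings of $B$ are reachable by hypothesis~4. By the conjugacy assumption
we can therefore choose in each orbit a representative $B$ whose stabilizer
is $1$, $\langle t\rangle$ or $\langle a\rangle$.

There are at most $\kappa$ representatives, so we can assign to them distinct
generators $f_B\in D$ such that $K_{f_B}$ is the stabilizer of $B$. Let $f_B$
take
\[A=(x_0,x_0a,x_0at)=(x_0,x_0a,x_0a^2)\]
to an ordering of $B$: one of the form $(x_0,y,yt)$ if the stabilizer is
$\langle t\rangle$, one of the form $(y,ya,ya^2)$ if it is
$\langle a\rangle$, and any ordering if it is trivial. These maps are
$K_{f_B}$-equivariant and fix $x_0$ when $f_B\in S$. So we obtain an
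extension, and in it every triple is reachable.

The new arrows are the pairs $(C,f_B)$ with $C$ a reordering of $A$, so (i)
holds. If $Cf_Bh=C'f_{B'}$, then $Bh=B'$ as sets. Hence $B=B'$ and
$h\in K_{f_B}$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Partition $E$ into sets $E_0,E_1,\ldots$, each containing $\kappa$ elements
of each of $R$, $S$ and $U$. Start with the partial action on $X_0$ in which
all generators are unused. It has no arrows, and it is labelled by
$\lambda(Ah)=h$ for $h\in G_0$; this is well defined by $3$-sharpness.

Suppose we have a labelled partial action on $X_n$ in which the generators in
$E_n\cup E_{n+1}\cup\cdots$ are unused. Apply Lemma~\ref{l:reach} with
$D=E_n$. Then apply Lemma~\ref{l:extend}, with $D=E_0\cup\cdots\cup E_n$ for
even $n$ and $D=(E_0\cup\cdots\cup E_n)\inv$ for odd $n$. The result is a
labelled partial action on a set $X_{n+1}\supseteq X_n$ in which the
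generators in $E_{n+1}\cup E_{n+2}\cup\cdots$ are unused.

On $Y=\bigcup_n X_n$, every $f\in E$ and its inverse are defined everywhere,
so $f$ is a permutation of $Y$ commuting with $K_f$. By \eqref{e:pres} we
obtain an action of $G$ on $Y$. It extends the given action, and $G_0$ acts
freely on $Y\setminus X_0$. Every triple of $Y$ is reachable at some stage,
so $G$ is $3$-transitive.

Finally, suppose $Ag=A$, and write $g=g_1\cdots g_\ell$ in any way as a
product of elements of $G_0\cup E\cup E\inv$. The finitely many steps
$A,\ Ag_1,\ Ag_1g_2,\ \ldots,\ Ag$ are all defined at some stage. If
$\lambda$ is a labelling of that stage, then \eqref{e:label} gives
\[\lambda(A)=\lambda(Ag)=\lambda(A)g_1\cdots g_\ell=\lambda(A)g .\]
Hence $g=1$, and the action is sharply $3$-transitive.
\end{proof}

\end{document}
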